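\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\KP{\operatorname{KP}}
\newcommand\PW{\operatorname{PowWP}}
\newcommand\PL{\operatorname{PL}}
\newcommand\Pt{\mathsf{P}}
\newcommand\NP{\mathsf{NP}}
\newcommand\coNP{\mathsf{coNP}}
\newcommand\Sp{\Sigma_2^p}

\title[Switches and knapsack problems]{Switches and knapsack problems in solvable wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the knapsack problem and the power word problem for $G\wr\Z$, where $G$ is finitely generated, solvable and not virtually nilpotent. We prove that the first is $\Sp$--hard under Turing reductions, and that the second is not in $\Pt$ unless $\NP=\coNP$. These lamp groups lie between the nilpotent and the nonsolvable ones treated by Figelius, Ganardi, Lohrey and Zetzsche. We show that knapsack is $\Sp$--complete for $(\Z\wr\Z)\wr\Z$, and we determine its complexity for every nonabelian finitely generated solvable group of $PL$ homeomorphisms of the interval. The lower bounds rest on a characterization of virtual nilpotence by equations in one variable.
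\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a group with a finite symmetric generating set. A \emph{knapsack expression} over $G$ is a formal product
\[E=v_0u_1^{y_1}v_1\cdots u_k^{y_k}v_k,\]
where $k\geq0$, the $v_i$ are words, the $u_i$ are nonempty words, and the $y_i$ are distinct variables. Its length $|E|$ is the total length of these words. The \emph{knapsack problem} $\KP(G)$ of Myasnikov--Nikolaev--Ushakov~\cite{MNU} asks whether $E(y)=1$ for some $y\in\N^k$, where $0\in\N$. Checking a proposed solution leads to the \emph{power word problem} $\PW(G)$ of Lohrey--Wei\ss~\cite{LW}, which asks whether $u_1^{n_1}\cdots u_k^{n_k}=1$ for given integers $n_i$ written in binary.

For restricted wreath products, the basic results on the complexity of these problems are as follows.

\begin{thm}[Ganardi--K\"onig--Lohrey--Zetzsche,~\cite{GKLZ}]\label{thm:gklz}
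If $G$ is nontrivial and finitely generated, then $\KP(G\wr\Z)$ is $\NP$--hard. If $G$ is also abelian, then it is $\NP$--complete.
\end{thm}

\begin{thm}[Figelius--Ganardi--Lohrey--Zetzsche,~\cite{FGLZ}]\label{thm:easy}
If $G$ is finitely generated and nilpotent, then $\PW(G\wr\Z)$ is in uniform $\mathsf{TC}^0$, and hence in $\Pt$. For each of the groups $\Z^r\wr\Z^r$, $\Z^r\wr(\Z^r\wr\Z^r),\ldots$, solvability of systems of knapsack equations with shared variables is $\NP$--complete.
\end{thm}

\begin{thm}[See~\cite{LW,FGLZ}]\label{thm:sens}
If $G$ is finite and nonsolvable, or free of finite rank at least two, then $\PW(G\wr\Z)$ is $\coNP$--hard and $\KP(G\wr\Z)$ is $\Sp$--hard.
\end{thm}

Here $\Sp=\NP^{\NP}$ is the second existential level of the polynomial hierarchy. Theorem~\ref{thm:sens} is proved in~\cite{FGLZ} for all uniformly strongly efficiently nonsolvable groups in the sense of~\cite{BFLW}. Its proof simulates a conjunction by a balanced nested commutator, following Barrington~\cite{Barrington}. Such commutators die at bounded depth in a solvable group, and so these results leave open what happens when $G$ is solvable but not nilpotent.

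We show that nonsolvability is not the source of the hardness. Solvable lamp groups are already hard as soon as they fail to be virtually nilpotent.

\subsection{Main results}
Hardness refers to polynomial time many--one reductions unless we specify otherwise.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated virtually solvable group which is not virtually nilpotent. Then $\KP(G\wr\Z)$ is $\Sp$--hard under polynomial time Turing reductions. If the word problem of $G$ is in $\Pt$, then $\KP(G\wr\Z)$ is $\Sp$--hard under many--one reductions.
\end{thm}

\begin{thm}\label{thm:power}
Let $G$ be a finitely generated virtually solvable group which is not virtually nilpotent. Then $\PW(G\wr\Z)$ is $\coNP$--hard under many--one reductions with polynomial advice. Moreover, it is not in $\Pt$ unless $\NP=\coNP$.
\end{thm}

A finitely generated linear group has word problem in $\Pt$~\cite{LZ,Simon}, and either is virtually solvable or contains a nonabelian free group~\cite{Tits}. Theorems~\ref{thm:sens} and~\ref{thm:main} therefore give:

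\begin{cor}\label{cor:linear}
If $G$ is a finitely generated linear group which is not virtually nilpotent, then $\KP(G\wr\Z)$ is $\Sp$--hard.
\end{cor}

A group has \emph{unique roots} if $g^k=h^k$ with $k\geq1$ implies $g=h$. Bi-orderable groups are examples. For such lamp groups we obtain a converse to the first part of Theorem~\ref{thm:easy}:

\begin{cor}\label{cor:roots}
Assume $\NP\neq\coNP$. Let $G$ be a finitely generated group with unique roots which is solvable or linear. Then $\PW(G\wr\Z)$ is in $\Pt$ if and only if $G$ is nilpotent.
\end{cor}

The lower bound in Theorem~\ref{thm:main} is attained. For a group $A$, write $W_1(A)=A$ and $W_{n+1}(A)=W_n(A)\wr\Z$.

\begin{thm}\label{thm:iterated}
If $A$ is a nontrivial finitely generated abelian group and $n\geq3$, then $\KP(W_n(A))$ is $\Sp$--complete.
\end{thm}

Thus knapsack is $\NP$--complete for $\Z\wr(\Z\wr\Z)$ and $\Sp$--complete for $(\Z\wr\Z)\wr\Z$. The groups $W_n(\Z)$ govern the solvable subgroups of $\PL^+(I)$, the group of orientation preserving piecewise linear homeomorphisms of the interval, and in particular those of Thompson's group $F$.

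\begin{cor}\label{cor:pl}
Let $H<\PL^+(I)$ be a finitely generated solvable group of derived length $n$. Then $\KP(H)$ is $\NP$--complete if $n=2$, and $\Sp$--complete if $n\geq3$.
\end{cor}

\subsection{Equations in one variable}
Our substitute for a nested commutator counts the false terms of a conjunction and then tests whether the count is zero. An \emph{$m$--switch} in $G$ is a pair $(x,w)$, where $x$ is a word in the generators and $w=w(z)$ is a word in the generators and a new letter $z^{\pm1}$, such that
\[w(1)\neq1,\qquad w(x)=w(x^2)=\cdots=w(x^m)=1\]
in $G$. The \emph{length} of the switch is $|x|+|w|$.

\begin{thm}\label{thm:switch}
Let $G$ be a finitely generated virtually solvable group.
\begin{enumerate}
\item If $G$ is not virtually nilpotent, then for every $m\geq1$ it has an $m$--switch, of length bounded by a polynomial in $m$. Such a switch can be found in time polynomial in $m$, given oracles for $\NP$ and for the word problem of $G$.
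\item If $G$ is virtually nilpotent, then it has no $m$--switch once $m$ is large enough.
\end{enumerate}
\end{thm}

\subsection{Notes and references}
\subsubsection{Remarks on scope}
We do not settle the case of lamp groups which are virtually nilpotent but not nilpotent, such as $S_3$. Theorem~\ref{thm:switch}(2) shows that switches cannot reach it. We also do not know whether the advice in Theorem~\ref{thm:power} can always be removed; Proposition~\ref{prop:explicit} gives cases where it can. No general upper bound accompanies Theorem~\ref{thm:main}, since knapsack is already undecidable in certain nilpotent groups~\cite{KLZ}. The wreath products with decidable knapsack problem are characterized in~\cite{BGZ}.

\subsubsection{Relation to earlier work}
The closest predecessors of this paper are~\cite{LW} and~\cite{FGLZ}. From them we take the plan of the reductions in Section~\ref{sec:lower}: truth assignments are encoded by residues modulo primes, periodic lamp configurations are written as powers, and several tracks are interleaved in one wreath product. The description of lamp values in Section~\ref{sec:upper} follows the approach of~\cite{GKLZ}.

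Barrington--Straubing--Th\'erien~\cite{BST} computed conjunctions over finite non-nilpotent groups by words of exponential length. The polynomial $Q$ in Lemma~\ref{lem:ghost} is what discrete tomography calls a switching component. The pigeonhole argument which keeps it small is of the kind used by Alpers--Larman~\cite{AL}, and is classical in the Prouhet--Tarry--Escott problem. Our main addition is Proposition~\ref{prop:descent}, which converts such polynomials into identities that hold exactly in a solvable group, and not merely in an abelian section of it.

\section{Switches in solvable groups}\label{sec:switch}

This section is devoted to Theorem~\ref{thm:switch}. Fix $m\geq1$.

\subsection{Two polynomials}

\begin{lem}\label{lem:ghost}
Let $D=16m^4$. There is a nonzero $Q\in\Z[X,Y]$, of degree less than $D$ in each variable and with coefficients in $\{-1,0,1\}$, such that $Q(X,X^s)=0$ for $1\leq s\leq m$.
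\end{lem}

\begin{proof}
There are $2^{D^2}$ polynomials $R$ of degree less than $D$ in each variable with coefficients in $\{0,1\}$. Each $R(X,X^s)$ has degree less than $(m+1)D$ and coefficients between $0$ and $D$. Hence the tuple $(R(X,X^s))_{1\leq s\leq m}$ takes at most $(D+1)^{m(m+1)D}$ values. Since $m(m+1)\leq\sqrt D/2$ and $\log_2(D+1)<2\sqrt D$, this number is less than $2^{D^2}$. Let $Q$ be the difference of two distinct polynomials with the same tuple.
\end{proof}

We also need to control the value at $Y=1$, and we need to do so in every characteristic. This is the reason for using two polynomials. The \emph{size} of $\sum c_{ij}X^iY^j$ is $\sum|c_{ij}|(i+j+1)$. A polynomial is \emph{primitive} if its coefficients have greatest common divisor one.

\begin{lem}\label{lem:poly}
Given $Q$, one can compute in time polynomial in $m$ an integer $c\geq1$, polynomials $P_1,P_2\in\Z[X,Y]$ and primitive polynomials $K_1,K_2\in\Z[X]$, all of size polynomial in $m$, such that for $1\leq s\leq m$ we have:
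\begin{enumerate}
\item $P_1(X,X^s)=0$ and $P_1(X,1)=cK_1$.
\item $P_2(X,X^s)\in c\,\Z[X]$ and $P_2(X,1)=K_2$.
\end{enumerate}
\end{lem}

\begin{proof}
As a polynomial in $Y$ over the domain $\Z[X^{\pm1}]$, the polynomial $Q$ has fewer than $D$ roots. So there is a least $r\geq0$ with $Q(X,X^{-r})\neq0$, and $r<D$. Set
\[P_1=X^{rD}Q(X,X^{-r}Y).\]
If $1\leq s\leq m$ then $-r<s-r\leq m$, so $P_1(X,X^s)=0$. The polynomial $P_1(X,1)$ is nonzero and its coefficients have absolute value at most $D$. Let $c\leq D$ be their greatest common divisor, and let $K_1=P_1(X,1)/c$.

Next, expand
\[\prod_{s=1}^m(Y-X^s)=Y^m+\sum_{i\geq1,\,j\geq0}c_{ij}X^iY^j.\]
Let $P_2$ be obtained by replacing each $c_{ij}$ by its least nonnegative residue modulo $c$. Then $P_2(X,X^s)\in c\,\Z[X]$. The polynomial $K_2=P_2(X,1)$ has constant term $1$, so it is primitive.
\end{proof}

\subsection{Polynomials acting on words}\label{subsec:action}
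Let $\Gamma$ be a finitely generated group, and fix a nonempty word $x$ in its generators. For a word $w(z)$ over $\Gamma$, we abbreviate $w(x^s)$ to $w[s]$. For $P=\sum c_{ij}X^iY^j$, define the word
\[P\cdot w=\prod_{(i,j):\,c_{ij}\neq0}(x^iz^j)\,w^{c_{ij}}\,(x^iz^j)^{-1},\]
where the factors are ordered first by $i$ and then by $j$. Its length is at most the size of $P$ times $|w|+2|x|$. We will use three properties of this operation, each of which follows directly from the definition.

\begin{enumerate}
\item[(A)] If $K\in\Z[X]$, then $(K\cdot w)[s]=K\cdot(w[s])$.
\item[(B)] If $b\in\Gamma$, then $(P\cdot b)[0]=P(X,1)\cdot b$. Here we use that factors with the same $i$ are adjacent.
\item[(C)] Let $L_0\leq L$ be normal subgroups of $\Gamma$ with $L/L_0$ abelian. View $L/L_0$ as a $\Z[X]$--module in which $X$ acts by $g\mapsto xgx^{-1}$. If $b\in L$ has image $\bar b$, then $(P\cdot b)[s]$ lies in $L$ and has image $P(X,X^s)\bar b$, for all $s\geq0$.
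\end{enumerate}

\subsection{Building switches}
Suppose now that $\Gamma$ is solvable, with derived series $\Gamma=\Gamma_0\geq\cdots\geq\Gamma_d=1$. For $b\in\Gamma_j$, the values $(P_1\cdot b)[s]$ with $1\leq s\leq m$ vanish only modulo $\Gamma_{j+1}$. We will show that these error terms can either be erased, or else used to build a switch further down the series.

{\bf Step 1}: Define operations $T_d,\ldots,T_0$ on words by
\[T_d(w)=w,\qquad T_j(w)=T_{j+1}\bigl(K_2\cdot T_{j+1}(K_1\cdot w)\bigr).\]
By (A), we have $T_j(w)[s]=T_j(w[s])$. By (C), the induced map $T_j\colon\Gamma\to\Gamma$ acts on every section $L/L_0$ as above as multiplication by
\[\theta_j=(K_1K_2)^{2^{d-j}-1}.\]

{\bf Step 2}: For a word $b$ in the generators of $\Gamma$, define lists $\mathcal L_j(b)$ of words in the generators and $z^{\pm1}$. The list $\mathcal L_d(b)$ is empty. For $j<d$, set
\[w_1=P_1\cdot b,\qquad b'=T_{j+1}(K_1\cdot b),\qquad w_2=P_2\cdot b',\]
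and let
\[\mathcal L_j(b)=\{T_{j+1}(w_1),\,T_{j+1}(w_2)\}\cup\bigcup_{i=1}^2\bigcup_{s=1}^m\mathcal L_{j+1}(w_i[s]).\]

The list $\mathcal L_0(b)$ has $O(m^d)$ entries. Each is obtained from $b$ by a number of operations bounded in terms of $d$, and each operation multiplies length by at most a polynomial in $m$ and $|x|$. Thus, for fixed $\Gamma$, the list can be written down in time polynomial in $m$, $|x|$ and $|b|$.

\begin{prop}\label{prop:descent}
Suppose that $b\in\Gamma_j$ and that $T_j(b)\neq1$ in $\Gamma$. Then $(x,w)$ is an $m$--switch for some $w\in\mathcal L_j(b)$.
\end{prop}

\begin{proof}
We use downward induction on $j$. For $j=d$ the hypothesis cannot hold. Let $j<d$, let $b\in\Gamma_j$, and assume that $\mathcal L_j(b)$ yields no switch. We must show that $T_j(b)=1$.

We claim that for $i\in\{1,2\}$,
\begin{equation}\label{eq:key}
w_i[1],\ldots,w_i[m]\in\Gamma_{j+1}\quad\Longrightarrow\quad T_{j+1}(w_i[0])=1.
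\end{equation}
Indeed, the lists $\mathcal L_{j+1}(w_i[s])$ yield no switch. By induction, $T_{j+1}(w_i[s])=1$ for $1\leq s\leq m$. So the word $T_{j+1}(w_i)$ is trivial at $z=x,\ldots,x^m$. It belongs to $\mathcal L_j(b)$ and does not give a switch, so it is also trivial at $z=1$. This proves the claim.

We now compute in the module $\Gamma_j/\Gamma_{j+1}$. By (C) and Lemma~\ref{lem:poly}(1), the hypothesis of~\eqref{eq:key} holds for $i=1$. The image of its conclusion in the module is
\[\theta_{j+1}\,cK_1\,\bar b=0.\]
The element $b'$ lies in $\Gamma_j$ and has image $\theta_{j+1}K_1\bar b$, so this image is annihilated by $c$. By (C) and Lemma~\ref{lem:poly}(2), the hypothesis of~\eqref{eq:key} therefore holds for $i=2$ as well. Using (B), we conclude that
\[1=T_{j+1}(w_2[0])=T_{j+1}(K_2\cdot b')=T_j(b).\qedhere\]
\end{proof}

To apply the proposition we need an element which survives $T_0$. It is supplied by the following result.

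\begin{thm}[Groves~\cite{Groves}; see Breuillard~\cite{Breuillard}]\label{thm:groves}
A finitely generated solvable group which is not virtually nilpotent has a finite index subgroup admitting a homomorphism to the affine group $\mathbb K\rtimes\mathbb K^\times$ of some field $\mathbb K$, whose image is not virtually nilpotent.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:switch}(1)]
Choose a solvable finite index subgroup $\Gamma<G$ and a homomorphism $\rho\colon\Gamma\to\mathbb K\rtimes\mathbb K^\times$ whose image is not virtually nilpotent. It suffices to find switches in $\Gamma$, since rewriting in the generators of $G$ changes lengths by a bounded factor.

The group $\rho(\Gamma)$ is nonabelian, so some $a\in\Gamma$ maps to a translation by $\tau\neq0$. The linear parts of the elements of $\rho(\Gamma)$ form a finitely generated abelian group, which is infinite because $\rho(\Gamma)$ is not virtually abelian. So for some $x_0\in\Gamma$, the linear part $\lambda$ of $\rho(x_0)$ has infinite order. The elements $a$ and $x_0$ do not depend on $m$.

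Since $K_1$ and $K_2$ are primitive, $K_1K_2$ is nonzero in $\mathbb K[X]$. The powers of $\lambda$ are distinct, so there is an exponent $1\leq e\leq\deg(K_1K_2)+1$ for which $\lambda^e$ is not a root of $K_1K_2$. Take $x=x_0^e$. Then $\rho(T_0(a))$ is the translation by $\theta_0(\lambda^e)\tau\neq0$. By Proposition~\ref{prop:descent}, the list $\mathcal L_0(a)$ yields an $m$--switch, and its length is polynomial in $m$.

For the algorithm, we find $Q$ one coefficient at a time with the $\NP$ oracle. We then write down $\mathcal L_0(a)$ for each $e$ in the above range, and test each entry with $m+1$ queries to the word problem.
\end{proof}

\subsection{Virtually nilpotent groups}

\begin{proof}[Proof of Theorem~\ref{thm:switch}(2)]
Let $N<G$ be a torsion--free nilpotent normal subgroup of finite index $k$. Realize $N$ as a group of upper unitriangular integer $n\times n$ matrices. Suppose that $w(x^s)=1$ for $1\leq s\leq kn$.

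The word $w(1)^{-1}w(z)$ is a product of conjugates of $z^{\pm1}$ by elements of $G$. Hence there are $g_1,\ldots,g_l\in N$ with
\[w(1)^{-1}w(x^{ks})=g_1^s\cdots g_l^s\qquad\text{for all }s\in\Z.\]
The $(i,j)$ entry of each $g_h^s$ is a polynomial in $s$ of degree at most $j-i$, and this property passes to products. The left side equals $w(1)^{-1}$ for $s=1,\ldots,n$, so it is constant in $s$. Taking $s=0$ gives $w(1)=1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We write $t$ for the generator of the top group of $G\wr\Z$, and we identify $G$ with the lamp at $0$. Thus $t^ngt^{-n}$ is the configuration with value $g$ at position $n$. When a word is read from left to right, the letters $t^{\pm1}$ move a cursor, and the other letters multiply the lamp under the cursor.

\subsection{Power words}\label{subsec:power}
Let $\beta_1,\ldots,\beta_l$ be Boolean variables, and let $p_1,\ldots,p_l$ be the first $l$ primes. An integer $n$ determines the assignment $\beta(n)$ in which $\beta_i$ is true exactly when $p_i\mid n$. By the Chinese Remainder Theorem, every assignment occurs for some $0\leq n<M$, where $M=p_1\cdots p_l$.

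For a clause $C$ with at most three literals, let $q_C$ be the product of those $p_i$ for which $\beta_i$ occurs in $C$. Let $R_C\subset\{0,\ldots,q_C-1\}$ be the set of residues of those $n$ for which all $\beta$--literals of $C$ are false under $\beta(n)$. The numbers $q_C$ are bounded by a polynomial in $l$.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\varphi(\beta)$ be a formula in $3$--CNF with $m$ clauses, and let $(x,w)$ be an $m$--switch of polynomial length. Let $s(n)\in\{0,\ldots,m\}$ be the number of clauses violated by $\beta(n)$. The power word
\[f=\prod_C\prod_{r\in R_C}t^r\,(xt^{q_C})^{M/q_C}\,t^{-M-r}\]
represents the configuration which equals $x^{s(n)}$ for $0\leq n<M$ and is trivial elsewhere.

In $w$, replace $z^{\pm1}$ by $f^{\pm1}$ and each generator $g$ of $G$ by $(gt)^Mt^{-M}$. The resulting power word has polynomial size. It represents the configuration which equals $w(x^{s(n)})$ for $0\leq n<M$ and is trivial elsewhere. It is therefore trivial exactly when $s(n)\neq0$ for all $n$, that is, when $\varphi$ is unsatisfiable. Taking the switches as advice proves the first assertion.

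Suppose that $\PW(G\wr\Z)$ is in $\Pt$. Then so is the word problem of $G$. A nondeterministic polynomial time machine can guess a switch, verify it, and accept if the above power word is trivial. This places unsatisfiability in $\NP$, so $\NP=\coNP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
By Theorems~\ref{thm:easy},~\ref{thm:sens} and~\ref{thm:power} and the Tits alternative, it remains to check the classical fact that a finitely generated virtually nilpotent group $G$ with unique roots is nilpotent.

If $h$ commutes with $g^k$, then $(hgh^{-1})^k=g^k$, so $h$ commutes with $g$. It follows that $G/Z(G)$ has unique roots: if $g^kh^{-k}$ is central, then $g$ and $h$ commute, so $(gh^{-1})^k$ is central, and hence so is $gh^{-1}$. It also follows that $Z(G)$ contains the center of every finite index subgroup. As $G$ is torsion--free, either $G$ is trivial or $Z(G)$ is infinite. We conclude by induction on the Hirsch length.
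\end{proof}

No advice is needed when the switches are explicit.

\begin{prop}\label{prop:explicit}
Let $q\geq2$. If a finitely generated group $G$ contains $(\Z/q\Z)\wr\Z$ or the Baumslag--Solitar group $BS(1,q)$, then $\PW(G\wr\Z)$ is $\coNP$--hard.
\end{prop}

\begin{proof}
It suffices to construct $m$--switches in time polynomial in $m$. In the first case, let $a$ and $x$ be the standard generators, and let $P$ be $\prod_{s=1}^m(Y-X^s)$ with its coefficients reduced modulo $q$. Then $(x,P\cdot a)$ is a switch by (C).

In the second case, let $xax^{-1}=a^q$, and write $\prod_{s=1}^m(Y-q^s)=\sum c_jY^j$. The base $q$ expansion of $c_j$ gives a word of length $O(m^2)$ for $a^{c_j}$. We take $w=\prod_jz^ja^{c_j}z^{-j}$.
\end{proof}

\subsection{Knapsack}
For knapsack, the existential quantifier can be made to guess the switch. We pass through the following \emph{selection problem} for $G$. An instance consists of words $g_1,\ldots,g_k$, integers $0\leq r_i<q_i$, an integer $e\times k$ matrix $A$ and a vector $b\in\Z^e$, with all numbers written in unary. It is positive if there is an $\epsilon\in\{0,1\}^k$ such that $A\epsilon=b$ and
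\begin{equation}\label{eq:select}
\prod_{i:\ n\equiv r_i\ (\mathrm{mod}\ q_i)}g_i^{\epsilon_i}=1\qquad\text{for every }n\in\Z.
\end{equation}
The factors are taken in order of increasing $i$.

\begin{lem}\label{lem:select}
If $G$ has an element of infinite order, then the selection problem for $G$ reduces to $\KP(G\wr\Z)$.
\end{lem}

We postpone the proof of the lemma until we have deduced the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The element $x_0$ from the proof of Theorem~\ref{thm:switch}(1) has infinite order, so Lemma~\ref{lem:select} applies. The following problem is $\Sp$--complete~\cite{Stockmeyer,Wrathall}: given a formula $\varphi(\alpha,\beta)$ in $3$--CNF, decide whether there is an $\alpha$ for which no $\beta$ satisfies $\varphi(\alpha,\beta)$.

Let $\varphi$ have $m$ clauses, and define $q_C$ and $R_C$ as in Subsection~\ref{subsec:power}. Let $\gamma_C(\alpha)$ be $1$ if all $\alpha$--literals of $C$ are false, and $0$ otherwise. The number of clauses violated by $(\alpha,\beta(n))$ is
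\[s(\alpha,n)=\sum_{C:\ (n\bmod q_C)\in R_C}\gamma_C(\alpha).\]

Let $S$ be the generating set of $G$, and let $\ell$ be the polynomial bound on the length of an $m$--switch from Theorem~\ref{thm:switch}. We encode a pair $(x,w)$ of words of length at most $\ell$ by bits $\xi_{j,g}$ and $\omega_{i,g}$, which record whether the $j$th letter of $x$, respectively the $i$th letter of $w$, is $g$. Suppose that we have a Boolean circuit $\Theta$ which accepts at least one input, and which accepts only encodings of $m$--switches.

We now list the factors of a selection instance. Write $\langle g,r,q;\epsilon\rangle$ for a factor with word $g$, residue $r$, modulus $q$ and bit $\epsilon$. For a bit $\omega$, let $Z^+(\omega)$ be the sequence of factors
\[\prod_C\ \prod_{r\in R_C}\ \prod_{j=1}^{\ell}\ \prod_{g\in S}\ \langle g,r,q_C;\ \omega\wedge\gamma_C(\alpha)\wedge\xi_{j,g}\rangle.\]
Let $Z^-(\omega)$ be the same sequence in reverse order, with every $g$ inverted. At position $n$, at most one $r$ is active for each $C$. Hence $Z^{\pm}(\omega)$ contributes $x^{\pm\omega s(\alpha,n)}$ to the product in~\eqref{eq:select}. The full sequence of factors is
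\[\prod_{i=1}^{\ell}\Bigl(Z^+(\omega_{i,z})\ Z^-(\omega_{i,z^{-1}})\ \prod_{g\in S}\langle g,0,1;\ \omega_{i,g}\rangle\Bigr).\]
Its product at position $n$ is $w(x^{s(\alpha,n)})$.

We require that $\Theta$ accepts, and that the bit of each factor is the indicated function of $\alpha$, $\xi$ and $\omega$. These requirements are linear equations in bits. Indeed, $\epsilon'=\neg\epsilon$ means $\epsilon+\epsilon'=1$, and $\epsilon''=\epsilon\wedge\epsilon'$ means that $\epsilon+\epsilon'=2\epsilon''+\delta$ for a fresh bit $\delta$. Each input or auxiliary bit is given a factor with the empty word and modulus $1$.

The resulting instance is computed in polynomial time from $\varphi$ and $\Theta$. By the defining property of a switch, it is positive exactly when some $\alpha$ has $s(\alpha,n)\neq0$ for all $n$. This says that $\varphi$ is a positive instance.

It remains to produce $\Theta$. If the word problem of $G$ is in $\Pt$, then being an $m$--switch is a polynomial time property, and we let $\Theta$ be a circuit which tests it. This gives a many--one reduction. In general, an oracle for $\KP(G\wr\Z)$ solves the word problem of $G$, and it answers $\NP$ queries by Theorem~\ref{thm:gklz}. By Theorem~\ref{thm:switch}(1) we can use it to find one switch, and we let $\Theta$ accept the encoding of that switch alone.
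\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
After adding factors with empty words, we may assume that the indices come in pairs $\{i,\bar\imath\}$ with $q_i=q_{\bar\imath}$, and that each equation $\epsilon_i+\epsilon_{\bar\imath}=1$ is a row of $A\epsilon=b$. Let $a_1,\ldots,a_k$ be the columns of $A$.

We work in $(G\times\Z^e\times\Z^{k+1})\wr\Z$. Since $G$ contains $\Z$, this is a subgroup of $G^h\wr\Z$, where $h=e+k+2$. The latter embeds in $G\wr\Z$ by sending $t$ to $t^h$ and the $i$th copy of $G$ to $t^iGt^{-i}$, for $0\leq i<h$. Words can be translated along these embeddings in polynomial time.

Let $f_0,\ldots,f_k$ be a basis of $\Z^{k+1}$. Writing all lamps multiplicatively, set
\[u_0=b^{-1}t,\qquad u_i=(a_it)^{r_i}\,g_i\,(a_it)^{q_i-r_i}\quad(1\leq i\leq k),\]
and consider the knapsack expression
\[E=u_0\,\Bigl(\prod_{i=0}^k u_i^{y_i}\,(t^{-1})^{y_i'}\,f_i\Bigr)\,(f_0\cdots f_k)^{-1}.\]

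Suppose that $E$ has a solution. The cursor ends at $0$, so the last factor places each $f_i^{-1}$ at $0$. Each $f_i$ must then also be placed at $0$. Thus the cursor returns to $0$ after every block.

Put $L=y_0+1$, and $L_i=q_iy_i$ for $i\geq1$. The $\Z^e$--components of the lamps vanish, so
\[\sum_{i=1}^k\mathbf 1_{[0,L_i)}\,a_i=\mathbf 1_{[0,L)}\,b\]
as functions on $\Z$. The row belonging to $\{i,\bar\imath\}$ gives $\{L_i,L_{\bar\imath}\}=\{0,L\}$. Hence every $q_i$ divides $L$, and $L_i=\epsilon_iL$ for some $\epsilon\in\{0,1\}^k$. Evaluating at position $0$ gives $A\epsilon=b$. For $0\leq n<L$, the $G$--component of the lamp at $n$ is the product in~\eqref{eq:select}. That product is $L$--periodic in $n$, so~\eqref{eq:select} holds.

Conversely, let $\epsilon$ solve the selection instance, and put $L=q_1\cdots q_k$. The same computation shows that $E$ is solved by $y_0=L-1$ and $y_0'=L$, together with $y_i=\epsilon_iL/q_i$ and $y_i'=\epsilon_iL$ for $i\geq1$.
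\end{proof}

\section{Iterated wreath products and groups of homeomorphisms}\label{sec:upper}

We now prove the matching upper bound, and then apply it to subgroups of $\PL^+(I)$.

\subsection{Small solutions}
Call $y,\tilde y\in\N^k$ \emph{$n$--equivalent} if $y\equiv\tilde y\pmod{n!}$, and if
\[\psi(y)\geq0\iff\psi(\tilde y)\geq0\]
for every affine form $\psi$ whose coefficients, including the constant one, are integers of absolute value at most $n!$. This relation becomes finer as $n$ grows, and it is preserved by deleting coordinates.

We say that $G$ is \emph{knapsack--stable} if there is an increasing polynomial $\pi$ such that the solution set of every knapsack expression $E$ over $G$ is a union of $\pi(|E|)$--equivalence classes. This does not depend on the generating set. Finitely generated abelian groups are knapsack--stable, since there the solution set is given by affine equations and by congruences to fixed moduli, with coefficients bounded by $|E|$.

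\begin{lem}\label{lem:small}
If $G$ is knapsack--stable and $\PW(G)$ is in $\coNP$, then $\KP(G)$ is in $\Sp$.
\end{lem}

\begin{proof}
We use the following fact~\cite[Chapter 17]{Schrijver}. Suppose that a system of linear inequalities in $k$ variables, with integer coefficients of bit length at most $h$, has an integer solution. Then it has one of bit length polynomial in $k$ and $h$, regardless of the number of inequalities.

Let $y$ solve $E$, and let $n=\pi(|E|)$. Write $y=r+n!\,y'$, where the entries of $r$ lie in $[0,n!)$. The $n$--equivalence class of $y$ is described by linear inequalities in $y'$, with coefficients of bit length polynomial in $|E|$. So this class contains a vector of polynomial bit length, and that vector also solves $E$. We guess it, and check it with one query to $\PW(G)$.
\end{proof}

\begin{lem}\label{lem:stable}
If $G$ is knapsack--stable, then so is $G\wr\Z$.
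\end{lem}

\begin{proof}
Let $E=v_0u_1^{y_1}v_1\cdots u_k^{y_k}v_k$ have length $n$ in the generators of $G$ and $t^{\pm1}$. Let $c_i(y)$ and $c_i'(y)$ be the positions of the cursor just before and just after the $i$th power, and put $c_0'=0$. These form a set $\mathcal C$ of affine forms, with coefficients of absolute value at most $n$.

For one of the words $u$ occurring in $E$, let $u\{\delta\}$ be the subword consisting of those letters from $G$ which are read at displacement $\delta$ from the start of $u$. It is empty if $|\delta|>n$. Let $\sigma_i$ be the exponent sum of $t$ in $u_i$. The lamp of $E(y)$ at position $j$ is the product, in order, of the following contributions.
\begin{enumerate}
\item The word $v_i$ contributes $v_i\{j-c_i'\}$.
\item If $\sigma_i=0$, then the $i$th power contributes $u_i\{j-c_i\}^{y_i}$.
\item If $\sigma_i\neq0$, then the $i$th power contributes the product of the words $u_i\{\delta\}$, where $\delta$ runs in steps of $-\sigma_i$ from $j-c_i$, included, to $j-c_i'$, excluded. This word has length at most $|u_i|$.
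\end{enumerate}
Keeping the exponents in (2) as variables, we obtain a knapsack expression $E_{y,j}$ over $G$ of length at most $n$. Its value at $y$ is the lamp at $j$. This expression is determined by the \emph{type} of $j$ at $y$, which records for each $c\in\mathcal C$ the residue of $j-c(y)$ modulo $n!$ and the point of $[-n-1,n+1]$ nearest to $j-c(y)$.

Let $y$ and $\tilde y$ be $(n+4)$--equivalent. We claim that the same types occur at $y$ and at $\tilde y$. Put $B=n!+2n+2$, so that $B+1+2n\leq(n+4)!$. For $c,c^*\in\mathcal C$, the values of $c-c^*$ at $y$ and at $\tilde y$ are then equal, or both greater than $B$, or both less than $-B$. In particular, the forms in $\mathcal C$ are ordered in the same way at $y$ and at $\tilde y$. We also have $c(y)\equiv c(\tilde y)\pmod{n!}$.

Let $j\in\Z$. If $|j-c(y)|\leq n$ for some $c\in\mathcal C$, then the type of $\tilde\jmath=j-c(y)+c(\tilde y)$ at $\tilde y$ equals the type of $j$ at $y$. Otherwise, $j$ lies in a complementary interval of the set $\{c(y)\mid c\in\mathcal C\}$, at distance more than $n$ from its endpoints. If this interval has length at most $B$, then the corresponding interval at $\tilde y$ has the same length, and we translate $j$ along with it. If it is longer, or unbounded, then the corresponding interval contains $n!$ consecutive integers at distance more than $n$ from its endpoints. We take $\tilde\jmath$ to be the one congruent to $j$ modulo $n!$. By symmetry, the claim follows.

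Thus $\{E_{y,j}\mid j\in\Z\}=\{E_{\tilde y,j}\mid j\in\Z\}$. Moreover, the cursor ends at $0$ for $y$ if and only if it does so for $\tilde y$. Let $\pi$ be the polynomial for $G$. If $y$ and $\tilde y$ are $(\pi(n)+n+4)$--equivalent, then each expression in this common set is solved by both or by neither. Hence $E(y)=1$ if and only if $E(\tilde y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
The group $A\wr\Z$ is solvable, is not virtually nilpotent, and has word problem in $\Pt$. So $\KP(W_3(A))$ is $\Sp$--hard by Theorem~\ref{thm:main}, and $W_3(A)$ is a subgroup of $W_n(A)$.

The group $W_n(A)$ is knapsack--stable by Lemma~\ref{lem:stable}. The class of groups with context--free co-word problem contains the finitely generated abelian groups, and is closed under $G\mapsto G\wr\Z$~\cite{HRRT}. Every group in this class has power word problem in $\coNP$~\cite[Theorem 51 of the arXiv version]{FGLZ}. Lemma~\ref{lem:small} now gives the upper bound.
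\end{proof}

\subsection{Solvable groups of $PL$ homeomorphisms}
An \emph{orbital} of a homeomorphism, or of a group of homeomorphisms, is a component of the set of points which it moves. Define $B_0=1$ and $B_n=\bigoplus_{\Z}(B_{n-1}\wr\Z)$.

\begin{thm}[Bleak; see~\cite{Bleak} and Section 2 of~\cite{BBH}]\label{thm:bleak}
Let $H<\PL^+(I)$ be solvable of derived length $n$. Then $H$ embeds in $B_n$. If two orbitals of elements of $H$ meet, then either they are equal or one contains the closure of the other.
\end{thm}

The next lemma is a routine consequence, which we prove for completeness.

\begin{lem}\label{lem:contains}
A finitely generated solvable group $H<\PL^+(I)$ of derived length $n\geq1$ contains $W_n(\Z)$.
\end{lem}

\begin{proof}
The case $n=1$ holds because $H$ is torsion--free. Let $n\geq2$, and choose a finitely generated $L<[H,H]$ of derived length $n-1$. By induction, it suffices to embed $L\wr\Z$ in $H$.

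By Theorem~\ref{thm:bleak}, the orbitals $J_1,\ldots,J_k$ of $H$ are the maximal orbitals of the generators. The logarithm of the slope to the right of the left endpoint of $J_i$ defines a nonzero homomorphism $H\to\R$. A free abelian group is not a finite union of kernels of nonzero homomorphisms to $\R$, so some $h\in H$ lies in none of these $k$ kernels. By Theorem~\ref{thm:bleak} again, every $J_i$ is an orbital of $h$.

Elements of $[H,H]$ are the identity near the ends of each $J_i$. So the support of $L$ has compact closure in $\bigcup J_i$. For large $N$, its translates under $\langle h^N\rangle$ are pairwise disjoint, and then $\langle L,h^N\rangle\cong L\wr\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pl}]
The lower bounds follow from Lemma~\ref{lem:contains} and Theorems~\ref{thm:gklz} and~\ref{thm:iterated}. By induction, $B_n$ embeds in $W_{2n}(\Z)$. So $\KP(H)$ is in $\Sp$ by Theorems~\ref{thm:bleak} and~\ref{thm:iterated}.

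If $n=2$, then $H$ is a finitely generated subgroup of $B_2$, and hence embeds in $(\Z^r\wr\Z)^s$ for some $r$ and $s$. A knapsack equation over this product is a system of $s$ knapsack equations over $\Z^r\wr\Z<\Z^r\wr\Z^r$ with shared variables. Thus $\KP(H)$ is in $\NP$ by Theorem~\ref{thm:easy}.
\end{proof}

\end{document}
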